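\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\upshape(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rand}{rand}
\DeclareMathOperator{\re}{Re}

\title{Short proofs for the semi-inducibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-inducibility problem asks how many copies of a given red-blue graph a red-blue complete graph on $n$ vertices can contain. Basit, Granet, Horsley, K\"undgen and Staden obtained sharp or almost sharp answers for alternating walks, alternating cycles of length divisible by $4$ and all $4$-cycles, and deduced that a certain quantum graph has only quasirandom maximisers. We give short, self-contained proofs of these theorems, including the exact bounds and the descriptions of the extremal graphs. As a by-product of the matrix approach, we show that a random colouring asymptotically maximises the number of alternating cycles of each length $4t+2$.
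\end{abstract}

\maketitle

\section{Introduction}

In 1959, Goodman~\cite{Goodman} found the least number of monochromatic triangles in a two-coloured complete graph. Equivalently, he found the greatest number of two-edge paths that use both colours. In 1975, Pippenger and Golumbic~\cite{PG} asked for the greatest number of induced copies of a fixed graph in a graph of given order. Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS} placed these questions in a common framework. A \emph{red-blue graph} is a graph with every edge coloured red or blue, and $\#(H,G)$ denotes the number of copies of one such graph $H$ in another, $G$. Their \emph{semi-inducibility problem} is to maximise $\#(H,G)$ when $G$ is a red-blue $K_n$. A graph $G$ attaining the maximum is \emph{extremal} for $H$.

The main theorems of~\cite{BGHKS} concern walks and cycles. Their proofs use an induction, separate stability arguments for walks, alternating cycles and non-alternating cycles, and two numerical optimisation problems. The purpose of this paper is to prove the same theorems more simply.

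\subsection{Main results}

The theorems in this subsection are due to Basit et al., apart from some small improvements that we point out. What is new is their proofs.

A \emph{walk of length $t$} is a sequence $(v_0,\dots,v_t)$ of vertices in which consecutive terms are adjacent. A walk, path or cycle is \emph{alternating} if consecutive edges always differ in colour.

\begin{restatable}{theo}{WalkThm}\label{th:walks}
Let $t\ge1$. The number of alternating walks of length $t$ in a red-blue $K_n$ is at most $2n(\frac{n-1}{2})^t$. Equality holds if all red and blue degrees equal $\frac{n-1}{2}$ and, for $t\ge2$, only then.
\end{restatable}

Each path gives two walks, so there are at most $n(\frac{n-1}{2})^t$ alternating paths of length $t$. The final clause of Theorem~\ref{th:walks} answers a question about the case of equality raised in~\cite{BGHKS}.

For cycles, write $(n)_k=n(n-1)\cdots(n-k+1)$.

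\begin{restatable}{theo}{CycleThm}\label{th:cycles}
For $t\ge2$, the number of alternating $2t$-cycles in a red-blue $K_n$ is at most $\frac1t(\frac n2)^{2t}$. For $t\ge1$ and $n$ sufficiently large, the number of alternating $4t$-cycles is at most
\[
\frac1{2t}\bigl(\lceil n/2\rceil\bigr)_{2t}\bigl(\lfloor n/2\rfloor\bigr)_{2t},
\]
with equality exactly when one colour class is $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{restatable}

For $4$-cycles there is no need to take $n$ large.

\begin{restatable}{theo}{FourThm}\label{th:four}
For every $n\ge1$, the number of alternating $4$-cycles in a red-blue $K_n$ is at most $\frac12\lfloor n^2/4\rfloor\lfloor (n-2)^2/4\rfloor$. For $n\ge4$, equality holds exactly when one colour class is $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{restatable}

Up to exchanging the colours, two other $4$-cycles use both colours. We name them $RRBB$ and $RRRB$ after their colours in cyclic order.

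\begin{restatable}{theo}{RRBBThm}\label{th:RRBB}
Let $n$ be sufficiently large and put $\varphi(a)=3a\binom{n-a}{3}+3(n-a)\binom a3$. Let $a^*=\frac12(n+\sqrt{3n-4})$, and let $A$ be the set of elements of $\{\lfloor a^*\rfloor,\lceil a^*\rceil\}$ at which $\varphi$ is largest. The number of $RRBB$-cycles in a red-blue $K_n$ is at most $\max_{a\in A}\varphi(a)=\frac1{16}n^4+O(n^3)$, with equality exactly when one colour class is $K_{a,n-a}$ for some $a\in A$.
\end{restatable}

The last theorem needs a definition. The \emph{density} of an $n$-vertex graph $\Gamma$ is $\sigma=e(\Gamma)/\binom n2$. Following~\cite{BGHKS}, we call $\Gamma$ \emph{$\varepsilon$-quasirandom} if
\[
\sum_{x\ne y}\Bigl||N_\Gamma(x)\cap N_\Gamma(y)|-\sigma^2n\Bigr|<\varepsilon n^3,
\]
the sum being over ordered pairs. Let $\sigma_0=\frac14(1+\sqrt2)$.

\begin{restatable}{theo}{RRRBThm}\label{th:RRRB}
Let $G$ be a red-blue $K_n$ whose red graph $R$ has density $\sigma$, let $C$ be the number of $RRRB$-cycles in $G$, and let $0<\delta<10^{-6}$.
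\begin{enumerate}
\item If $\sigma\ge\sigma_0$, then $C\le\frac12\sigma^3(1-\sigma)n^4+O(n^3)$. If moreover $C>\frac12\sigma^3(1-\sigma)n^4-\delta n^4$ and $n$ is sufficiently large, then $R$ is $\delta^{1/4}$-quasirandom.
\item For every $\sigma$ we have $C\le\frac{27}{512}n^4+O(n^3)$. If $C>\frac{27}{512}n^4-\delta n^4$ and $n$ is sufficiently large, then $R$ is $\delta^{1/4}$-quasirandom and $|\sigma-\frac34|\le2\delta^{1/2}$.
\end{enumerate}
\end{restatable}

In~\cite{BGHKS}, the quantities $\delta^{1/4}$ and $2\delta^{1/2}$ are replaced by the larger $4\delta^{1/8}$ and $4\delta^{1/4}$. Table~\ref{tab} compares the two sets of proofs. We do not revisit the supplementary results on colourings of $K_{1,1,2}$ in~\cite[Section~8]{BGHKS}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|p{5.3cm}|p{4.5cm}|}
\hline
\textbf{Theorem} & \textbf{In \cite{BGHKS}} & \textbf{Proof in \cite{BGHKS}} & \textbf{Proof here}\\ \hline\hline
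\ref{th:walks} & 1.3 & two coupled recursions, split by parity of length & pair each walk with its reverse\\ \hline
\ref{th:cycles} & 1.5 & stability for walks, structure of Dirac graphs, canonical graphs & Schur's inequality, then Lemmas~\ref{lm:stab} and~\ref{lm:exact}\\ \hline
\ref{th:four} & 1.6 & induction from $n=4$ and $n=5$ & one direct count\\ \hline
\ref{th:RRBB} & 1.7 & codegree optimisation, structure of Dirac graphs, canonical graphs & Lemmas~\ref{lm:stab} and~\ref{lm:exact}\\ \hline
\ref{th:RRRB} & 1.9, 2.7 & relaxation and iterative smoothing & completing a square\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The main theorems and their proofs.}\label{tab}
\end{table}

\section{Inducibility and related work}

\subsection{Random graphs as maximisers}

Let $I(F,\Gamma)$ be the number of induced copies of $F$ in an uncoloured graph $\Gamma$. This extends linearly to formal combinations of graphs $F$, which are called \emph{quantum graphs}. Let $Q$ be a combination of $4$-vertex graphs. Write $I(Q)$ for the greatest limit of $I(Q,\Gamma)/\binom n4$ along a sequence of graphs whose orders $n$ tend to infinity, and $I(Q,\sigma)$ for the same quantity when the densities are required to tend to $\sigma$. Write $\rand(Q,\sigma)$ for the expected value of $I(Q,G_{n,\sigma})/\binom n4$, where $G_{n,\sigma}$ is the binomial random graph.

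Answering a question of Liu, Mubayi and Reiher~\cite{LMR}, Jain, Michelen and Wei~\cite{JMW} showed that $G_{n,\sigma}$ with $0<\sigma<1$ is never asymptotically optimal at its own density for a single graph on three or more vertices. Basit et al.~\cite[Theorem~2.6]{BGHKS} showed that positive combinations can behave differently. Let $K_3^+$ be a triangle with a pendant edge and let $P_4$ be the $4$-vertex path.

\begin{theo}\label{th:quantum}
Let $Q=2K_{1,1,2}+2K_3^++P_4$. Then $I(Q)=\sup_{\sigma\in[0,1]}\rand(Q,\sigma)$, and $I(Q,\sigma)=\rand(Q,\sigma)$ for $\sigma_0\le\sigma\le1$. If $0<\delta<10^{-6}$ and $n$ is sufficiently large, then every $n$-vertex graph $\Gamma$ of density $\sigma\ge\sigma_0$ with $I(Q,\Gamma)>(\rand(Q,\sigma)-\delta)\binom n4$ is $\delta^{1/4}$-quasirandom.
\end{theo}

As in~\cite{BGHKS}, this is a translation of Theorem~\ref{th:RRRB}.

\subsection{Other proofs and further results}

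Chen, Clemen and Noel~\cite{CCN} used entropy to settle the asymptotic problem for alternating paths of odd length, and indicated an entropy proof for even length. Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV} gave short counting proofs of asymptotic bounds for the alternating $3$-edge path and the alternating $4$-cycle at a given red density. Bodn\'ar and Pikhurko~\cite{BP} treated the non-complete $4$-vertex graphs systematically. They supply computer-generated flag algebra certificates for the leading constants in Theorems~\ref{th:four}, \ref{th:RRBB} and~\ref{th:RRRB}(ii). Chen and Noel~\cite{CN} used flag algebras to handle the alternating $6$-cycle.

Several ideas come from the parallel theory for tournaments. The proof of Theorem~\ref{th:walks} in~\cite{BGHKS} adapts an argument of Sah, Sawhney and Zhao~\cite{SSZ}. Ours is an elementary counterpart of the entropy proof by Dong and \'Slusarczyk in the appendix of~\cite{SSZ}, which exposes a walk from both ends. Eigenvalues of non-symmetric matrices were used to count cycles in tournaments by Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV}.

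\section{Preliminaries}\label{sec:prelim}

\subsection{Organisation and proof ideas}

The main simplification is that Theorems~\ref{th:cycles} and~\ref{th:RRBB} are controlled by one quantity, the number of closed walks coloured red, red, blue, blue. Lemma~\ref{lm:stab} bounds it and describes the colourings that come close to the bound. It uses the expansion in $\pm1$ variables familiar from Ramsey multiplicity (see~\cite{Thomason}) and a standard rank-one approximation. Lemma~\ref{lm:exact} then passes from approximate to exact structure by a single count. This two-step plan is the stability method of Simonovits~\cite{Simonovits}, which is also the plan in~\cite{BGHKS}.

Sections~\ref{sec:four}, \ref{sec:walks} and~\ref{sec:cycles} prove Theorems~\ref{th:four}, \ref{th:walks} and~\ref{th:cycles} respectively. Section~\ref{sec:nonalt} proves Theorems~\ref{th:RRBB}, \ref{th:RRRB} and~\ref{th:quantum}. No result of~\cite{BGHKS} is assumed.

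\subsection{Notation}

Throughout, $G$ is a red-blue $K_n$ on a vertex set $V$. We write $R$ and $B$ for its red and blue graphs, and also for their adjacency matrices. Neighbourhoods and degrees are denoted by $N_R(x)$, $d_R(x)$ and so on. For a matrix $A$ we put $\|A\|^2=\sum_{x,y}|A_{xy}|^2$. In particular,
\[
\|RB\|^2=\tr(R^2B^2)
\]
is the number of closed walks coloured red, red, blue, blue in this order. Statements involving $o(\cdot)$ refer to an arbitrary sequence of graphs $G$ with $n\to\infty$, with the length of the cycle fixed.

\subsection{Standard tools}

Besides the AM-GM and Cauchy-Schwarz inequalities, the main proofs use two classical results.
\begin{itemize}
\item \emph{Mantel's theorem}~\cite{Mantel}. A triangle-free graph on $2m$ vertices has at most $m^2$ edges, with equality only for $K_{m,m}$.
\item \emph{Schur's theorem}~\cite[Theorem~2.3.1]{HJ}. Every complex square matrix $A$ is triangular in some orthonormal basis $(u_j)$. Hence its eigenvalues, with multiplicity, are $\mu_j=u_j^*Au_j$, and they satisfy \emph{Schur's inequality} $\sum_j|\mu_j|^2\le\|A\|^2$.
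\end{itemize}

\subsection{Partitioned graphs}

\begin{defn}
A red-blue $K_n$ is \emph{partitioned} if its vertices can be split into two parts, one possibly empty, so that the edges between the parts have one colour and the edges inside the parts have the other. We call $G$ \emph{nearly partitioned} if $e(R)=(\frac14+o(1))n^2$ and $G$ can be made partitioned by recolouring $o(n^2)$ edges.
\end{defn}

\begin{fact}\label{fact:count}
A partitioned graph with parts of sizes $a$ and $n-a$ has exactly $\frac1{2t}(a)_{2t}(n-a)_{2t}$ alternating $4t$-cycles and exactly $\varphi(a)$ $RRBB$-cycles.
\end{fact}

\begin{proof}
An alternating $4t$-cycle visits the parts $X,Y$ in the pattern $XXYY\cdots XXYY$, and can be listed in this form in $2t$ ways. The $RRBB$-cycles are the $4$-cycles with one vertex in one part and three in the other.
\end{proof}

\begin{lemma}\label{lm:stab}
We have $\|RB\|^2\le\frac18n^4$. If $\|RB\|^2\ge(\frac18-o(1))n^4$, then $G$ is nearly partitioned.
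\end{lemma}

\begin{proof}
Let $S=I+R-B$, a symmetric matrix with entries $\pm1$. Let $s$ be its average entry. Choose $x_1,\dots,x_4\in V$ independently and uniformly, and let $a,b,c,d$ be the entries of $S$ at $x_1x_2$, $x_2x_3$, $x_3x_4$, $x_4x_1$. Put $\kappa=\E[abcd]=n^{-4}\tr S^4\le1$.

The four cyclic shifts of $(1,1,-1,-1)$ are equally likely values of $(a,b,c,d)$, and $\frac14(1-ac)(1-bd)$ is the indicator that one of them occurs. Since $a$ is independent of $c$, and $b$ of $d$,
\[
16n^{-4}\|RB\|^2\le\E\bigl[(1-ac)(1-bd)\bigr]=1-2s^2+\kappa\le2.
\]
This proves the bound. If it is asymptotically attained, then $s=o(1)$ and $\kappa=1-o(1)$. The first of these gives $e(R)=(\frac14+o(1))n^2$.

Let $\lambda$ be an eigenvalue of $S$ of greatest modulus, with real unit eigenvector $f$. The squares of the eigenvalues sum to $n^2$, so $\kappa n^4\le\lambda^2n^2$. Hence
\[
\|S-\lambda ff^{\mathsf T}\|^2=n^2-\lambda^2\le(1-\kappa)n^2=o(n^2).
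\]
Let $P$ be the partitioned graph with parts $\{x:f_x\ge0\}$ and $\{x:f_x<0\}$ whose inside edges are red if $\lambda>0$ and blue otherwise. If $G$ and $P$ differ at $xy$, then $S_{xy}\cdot\lambda f_xf_y\le0$, so $|S_{xy}-\lambda f_xf_y|\ge1$. Thus they differ at $o(n^2)$ edges.
\end{proof}

The next lemma takes the place of~\cite[Lemma~3.11]{BGHKS} and its supporting results. We correct all the wrong edges at once and show that more copies are gained than lost.

\begin{lemma}\label{lm:exact}
Let $H$ be a cycle with $2t$ red edges and $2t$ blue edges. If $G$ is nearly partitioned and extremal for $H$, then $G$ is partitioned for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Put $h=4t$ and $q=n/2$. Let $P$ be a partitioned graph on $V$ that differs from $G$ at as few edges as possible. Call these edges \emph{wrong}, let $m=o(n^2)$ be their number, and suppose that $m\ge1$. As $P$ has $(\frac14+o(1))n^2$ edges of each colour, all its red and blue degrees are $(1+o(1))q$.

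Let $d(v)$ be the number of wrong edges at $v$. Moving $v$ to the other part of $P$ recolours every edge at $v$, so $d(v)\le q$ by minimality. Expanding $(q-d(u))(q-d(v))\ge0$ and summing over the wrong edges $uv$ gives
\begin{equation}\label{eq:squares}
\sum_vd(v)^2=\sum_{uv}\bigl(d(u)+d(v)\bigr)\le\sum_{uv}\Bigl(q+\frac{d(u)d(v)}q\Bigr)\le mq+\frac{2m^2}{q}=(1+o(1))mq.
\end{equation}

Every cycle of $P$ crosses between the parts an even number of times, and $H$ has an even number of edges of each colour. Therefore:
\begin{itemize}
\item[$(*)$] if an injection $V(H)\to V$ sends $h-1$ edges of $H$ to edges of the same colour in $P$, then it does so for the last edge too.
\end{itemize}

We compare the numbers of \emph{embeddings} (colour-preserving injections) of $H$ into $P$ and into $G$. Discard those that use two disjoint wrong edges, of which there are $O(m^2n^{h-4})=o(mq^{h-2})$. Each remaining embedding uses no wrong edge, one wrong edge, or two adjacent wrong edges. Let $p_j$ and $g_j$ count the remaining embeddings into $P$ and $G$ that use $j$ wrong edges. Clearly $p_0=g_0$, and $g_1=0$ by~$(*)$.

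To embed $H$ into $P$ with a marked wrong edge, choose that edge in $m$ ways, and its ordered preimage in $h$ ways. Then place the other $h-2$ vertices in order around the cycle. Each has $(1+o(1))q$ possible images, and the closing edge has the correct colour by~$(*)$. So
\[
p_1+2p_2=(h+o(1))mq^{h-2}.
\]

Next consider the embeddings whose two wrong edges meet at the image $v$ of a given vertex $i$ of $H$. Suppose that $\alpha$ of the wrong edges at $v$ are red in $P$ and $\beta$ are blue. In $G$ these colours are exchanged. For $P$ and $G$ together, the number of ways to place the two neighbours of $i$ is thus at most $\alpha^2+\beta^2\le d(v)^2$ if the edges at $i$ have the same colour, and at most $2\alpha\beta\le\frac12d(v)^2$ otherwise. The latter case occurs for at least two vertices $i$. The other $h-3$ vertices are reached along edges that are not wrong, so each has at most $(1+o(1))q$ possible images. By~\eqref{eq:squares},
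\[
p_2+g_2\le(h-1+o(1))\,q^{h-3}\sum_vd(v)^2\le(h-1+o(1))mq^{h-2}.
\]
Hence the number of embeddings into $P$ exceeds the number into $G$ by
\[
(p_1+2p_2)-(p_2+g_2)+o(mq^{h-2})\ge(1-o(1))mq^{h-2}.
\]
For large $n$ this contradicts the extremality of $G$.
\end{proof}

\section{Alternating 4-cycles}\label{sec:four}

\FourThm*

We keep two ideas from~\cite{BGHKS}: counting cycles by their opposite vertices, and singling out `full' pairs. Instead of using induction, we bound the number of full pairs directly.

\begin{proof}
There is nothing to prove for $n\le3$, and Fact~\ref{fact:count} shows that the stated colourings attain the bound. Let $n\ge4$ and $m=\lfloor n/2\rfloor$, and let $C$ be the number of alternating $4$-cycles in $G$.

For distinct $x,y$, put $w_{xy}=|N_R(x)\cap N_B(y)|$. Then $x$ and $y$ are opposite in $w_{xy}w_{yx}$ alternating $4$-cycles, and $s_{xy}=w_{xy}+w_{yx}$ is the number of vertices joined to them in different colours. Call the pair \emph{full} if $s_{xy}=n-2$. We have $4w_{xy}w_{yx}\le s_{xy}^2\le(n-3)s_{xy}$ for a pair that is not full, and
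\[
4w_{xy}w_{yx}\le4\lfloor(n-2)^2/4\rfloor=(n-3)s_{xy}+2m-2
\]
for a full pair. Let $F$ be the number of full pairs and let $\Psi=\sum_vd_R(v)d_B(v)$, which is the sum of $s_{xy}$ over unordered pairs. Every cycle has two opposite pairs, so
\begin{equation}\label{eq:four}
8C\le(n-3)\Psi+(2m-2)F.
\end{equation}

\medskip\noindent\textbf{Case 1: $n=2m$.}
The full pairs form a triangle-free graph, since a fourth vertex cannot be joined to three vertices in three different colours. So $F\le m^2$ by Mantel's theorem. Also $\Psi\le2m^2(m-1)$, and~\eqref{eq:four} gives $8C\le4m^2(m-1)^2$, as required.

\medskip\noindent\textbf{Case 2: $n=2m+1$.}
Let $k$ be the number of vertices $v$ with $d_R(v)-m$ odd. Since $d_R(v)d_B(v)=m^2-(d_R(v)-m)^2$, we have $\Psi\le nm^2-k$. For a full pair, $s_{xy}$ is odd, and hence so is $w_{xy}-w_{yx}=d_R(x)-d_R(y)$. Thus $F\le k(n-k)$, and~\eqref{eq:four} gives
\[
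8C\le(2m-2)\bigl(nm^2+k(2m-k)\bigr)\le(2m-2)(n+1)m^2=4m^2(m^2-1),
\]
as required.

\medskip
In both cases, equality forces a partition of $V$ into parts of sizes $m$ and $n-m$ such that every crossing pair is full. Each part has at least two vertices, so every vertex is joined to the whole of the other part in one colour and to the rest of its own part in the other colour. The crossing edges form a connected graph, so they all have the same colour, and $G$ is partitioned.
\end{proof}

\section{Alternating walks}\label{sec:walks}

\WalkThm*

\begin{proof}
We may assume that $n\ge2$. Starting from an ordered edge $(v_0,v_1)$, repeatedly follow a uniformly random edge whose colour differs from that of the previous one. Stop after $t$ edges in all, or when stuck. For an alternating walk $w=(v_0,\dots,v_t)$, let $\pi(w)$ be the probability of obtaining $w$ from its first edge. Then $\sum_w\pi(w)\le n(n-1)$.

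The reversed walk $\bar w$ leaves each interior vertex in the opposite colour to $w$, so
\[
\pi(w)\pi(\bar w)=\prod_{i=1}^{t-1}\frac1{d_R(v_i)d_B(v_i)}\ge\Bigl(\frac2{n-1}\Bigr)^{2(t-1)}.
\]
If there are $W$ alternating walks of length $t$, then the AM-GM inequality gives
\[
n(n-1)\ge\sum_w\frac{\pi(w)+\pi(\bar w)}2\ge W\Bigl(\frac2{n-1}\Bigr)^{t-1},
\]
which is the bound. Every step is tight if all degrees are $\frac{n-1}2$. Conversely, equality requires that the process never gets stuck and that $d_R(v)=d_B(v)$ at each interior vertex $v$ of each walk. For $t\ge2$ this covers every vertex, since $v_1$ is arbitrary.
\end{proof}

\section{Alternating even cycles}\label{sec:cycles}

\CycleThm*

The idea is that Theorem~\ref{th:walks} bounds the eigenvalues of $RB$, while Schur's inequality bounds the sum of their squared moduli by the quantity in Lemma~\ref{lm:stab}.

\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $RB$. For each $\ell\ge1$, the entries of $(RB)^\ell$ are non-negative and their sum counts alternating walks of length $2\ell$ that start with a red edge. So $|\mu_j|^\ell\le2n(n/2)^{2\ell}$ by Theorem~\ref{th:walks}, and letting $\ell\to\infty$ gives $|\mu_j|\le(n/2)^2$.

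Let $k\ge2$ and let $C_k$ be the number of alternating $2k$-cycles. Each gives $2k$ closed walks starting with a red edge. By Schur's inequality,
\begin{equation}\label{eq:schur}
2kC_k\le\tr(RB)^k\le\sum_j|\mu_j|^k\le\Bigl(\frac n2\Bigr)^{2k-4}\|RB\|^2.
\end{equation}
Lemma~\ref{lm:stab} gives $\|RB\|^2\le2(n/2)^4$, so $C_k\le\frac1k(n/2)^{2k}$.

Now let $k=2t$ and let $G$ be extremal. By Fact~\ref{fact:count}, $C_k\ge(1-o(1))\frac1k(n/2)^{2k}$, so~\eqref{eq:schur} gives $\|RB\|^2\ge(\frac18-o(1))n^4$. By Lemmas~\ref{lm:stab} and~\ref{lm:exact}, $G$ is partitioned for large $n$. If its parts have sizes $a$ and $n-a$, then both are at least $2t$ and
\[
C_k=\frac1{2t}\prod_{i=0}^{2t-1}(a-i)(n-a-i).
\]
Each factor is largest exactly when the two sizes differ by at most one.
\end{proof}

\section{Non-alternating 4-cycles}\label{sec:nonalt}

\subsection{\texorpdfstring{$RRBB$}{RRBB}-cycles}

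\RRBBThm*

\begin{proof}
Let $G$ be extremal. By Fact~\ref{fact:count}, it has at least $(\frac1{16}-o(1))n^4$ $RRBB$-cycles. Each gives two of the closed walks counted by $\|RB\|^2$. By Lemmas~\ref{lm:stab} and~\ref{lm:exact}, $G$ is partitioned for large $n$. If its larger part has size $a$, then it has $\varphi(a)$ $RRBB$-cycles, and
\[
16\varphi(a)=(n^2-3n+4)^2-\bigl((2a-n)^2-(3n-4)\bigr)^2.
\]
For $a\ge n/2$, this is strictly increasing up to $a^*$ and strictly decreasing afterwards.
\end{proof}

\subsection{\texorpdfstring{$RRRB$}{RRRB}-cycles}

\RRRBThm*

Like Basit et al., we work with degrees and codegrees. They show by a smoothing process that a certain linear combination of these is almost constant in a near-extremal graph. Completing a square makes the variance of this combination appear explicitly.

\begin{proof}
Choose $x,y\in V$ independently and uniformly. Put
\[
d_x=\frac{d_R(x)}n,\qquad z=\frac{|N_R(x)\cap N_R(y)|}n,\qquad a=\frac{d_x+d_y}4,
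\]
and let $p=\E d_x=\sigma+O(1/n)$ and $v=\Var d_x$. Then $\E a=p/2$ and $\Var a=v/8$. Counting red walks of length two by their middle vertex gives $\E z=\E d_x^2=p^2+v$.

Each $RRRB$-cycle can be written in two ways as $xuyu'$ with $u'x$ blue. Here $u\in N_R(x)\cap N_R(y)$ and $u'\in N_R(y)\setminus N_R(x)$. Using the symmetry between $x$ and $y$,
\begin{align*}
2C/n^4\le\E\bigl[z(d_y-z)\bigr]&=\E\bigl[a^2-(z-a)^2\bigr]\\
&=\frac{p^2}4+\frac v8-\Bigl(p^2+v-\frac p2\Bigr)^2-\Var(z-a).
\end{align*}
Expanding, and writing $\gamma=2\sigma^2-\sigma-\frac18$, we obtain
\begin{equation}\label{eq:RRRB}
2C/n^4\le\sigma^3(1-\sigma)-\gamma v-v^2-\Var(z-a)+O(1/n).
\end{equation}

For (i), note that $\gamma\ge0$ when $\sigma\ge\sigma_0$, which gives the bound. If $C$ is within $\delta n^4$ of $\frac12\sigma^3(1-\sigma)n^4$ or larger, and $n$ is large, then $v^2+\Var(z-a)\le3\delta$. By the triangle and Cauchy-Schwarz inequalities,
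\[
\E|z-p^2|\le\sqrt{\Var(z-a)}+\sqrt{\Var a}+v\le2\sqrt{3\delta}+\frac{(3\delta)^{1/4}}{\sqrt8}<0.6\,\delta^{1/4}.
\]
As $p=\sigma+O(1/n)$, the graph $R$ is $\delta^{1/4}$-quasirandom.

For (ii), suppose first that $\sigma<\sigma_0$, so $\sigma<\frac58$. Since $-\gamma v-v^2\le\gamma^2/4$, \eqref{eq:RRRB} gives
\[
2C/n^4\le\frac{\sigma^2}8+\frac\sigma{16}+\frac1{256}+O(1/n)\le\frac{27}{256}-\frac7{512}+O(1/n).
\]
So the bound holds, and for large $n$ the hypothesis of the second assertion fails. If $\sigma\ge\sigma_0$, then
\[
\frac{27}{256}-\sigma^3(1-\sigma)=\Bigl(\sigma-\frac34\Bigr)^2\Bigl(\sigma^2+\frac\sigma2+\frac3{16}\Bigr)\ge\frac34\Bigl(\sigma-\frac34\Bigr)^2.
\]
The bound and the quasirandomness now follow from (i). Moreover, $C>\frac{27}{512}n^4-\delta n^4$ forces $\frac34(\sigma-\frac34)^2\le3\delta$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quantum}]
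Colour the edges of $\Gamma$ red and its non-edges blue. Four vertices span two $RRRB$-cycles if they induce $K_{1,1,2}$ or $K_3^+$ in $\Gamma$, one if they induce $P_4$, and none otherwise. So $I(Q,\Gamma)$ is the number $C$ of $RRRB$-cycles. Since $K_4$ has three $4$-cycles, $\rand(Q,\sigma)=12\sigma^3(1-\sigma)$.

The number of edges and the value of $C$ in $G_{n,\sigma}$ are concentrated by Chebyshev's inequality, so $I(Q)\ge I(Q,\sigma)\ge\rand(Q,\sigma)$ for all $\sigma$. Theorem~\ref{th:RRRB}(ii) gives $I(Q)\le\rand(Q,\frac34)$. Along a sequence with densities tending to $\sigma\ge\sigma_0$ we have $\gamma\ge-o(1)$, so~\eqref{eq:RRRB} gives $I(Q,\sigma)\le\rand(Q,\sigma)$. Finally, if $n$ is large and $C>(\rand(Q,\sigma)-\delta)\binom n4$, then $C>\frac12\sigma^3(1-\sigma)n^4-\delta n^4$, and Theorem~\ref{th:RRRB}(i) applies.
\end{proof}

\section{Concluding remarks}

Basit et al.\ suspected that a uniformly random colouring asymptotically maximises the number of alternating $(4t+2)$-cycles, and posed this case as~\cite[Problem~9.1]{BGHKS}. Chen and Noel~\cite{CN} confirmed their suspicion for $6$-cycles, and we know of no earlier proof for longer cycles. The general case follows by adapting the eigenvalue argument for tournaments in~\cite[Section~3]{GKLV}. We use the fact that the spectral radius of a non-negative matrix is one of its eigenvalues~\cite[Theorem~8.3.1]{HJ}.

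\begin{prop}
Let $h=4t+2$ with $t\ge1$. The number of alternating $h$-cycles in a red-blue $K_n$ is at most $\frac1h(\frac n2)^h$.
\end{prop}

A uniformly random colouring has $(n)_h/(h2^h)$ such cycles on average, so the bound is asymptotically sharp.

\begin{proof}
Let $C$ be the number of these cycles, and assume that $C>0$. Let $J=I+R+B$ be the all-ones matrix and put
\[
K=\begin{pmatrix}0&I+R\\B&0\end{pmatrix},\qquad\text{so that}\qquad
\frac{K+K^{\mathsf T}}2=\frac12\begin{pmatrix}0&J\\J&0\end{pmatrix}=\frac n2\bigl(ff^{\mathsf T}-gg^{\mathsf T}\bigr)
\]
for some real unit vectors $f,g$. Then $\tr K^h\ge2\tr(RB)^{h/2}\ge2hC$. By Schur's theorem, the eigenvalues of $K$ are $\mu_j=u_j^*Ku_j$ for an orthonormal basis $(u_j)$, so
\[
\sum_j|\re\mu_j|\le\frac n2\sum_j\bigl(|u_j^*f|^2+|u_j^*g|^2\bigr)=n.
\]
Let $r>0$ be the spectral radius of $K$. Since $K$ is non-negative and similar to $-K$, both $r$ and $-r$ are eigenvalues. For any eigenvalue $\mu=x+\mathrm iy$ we have $(\mathrm iy)^h\le0$, because $h\equiv2\pmod4$. Hence
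\[
\re\mu^h\le|\mu^h-(\mathrm iy)^h|\le hr^{h-1}|x|.
\]
Apply this to all eigenvalues other than one copy each of $r$ and $-r$. By the convexity of $x\mapsto x^h$,
\[
hC\le\frac12\tr K^h\le r^h+hr^{h-1}\Bigl(\frac n2-r\Bigr)\le\Bigl(\frac n2\Bigr)^h.\qedhere
\]
\end{proof}

Our proof of Theorem~\ref{th:cycles} needs $n$ to be large, whereas Theorem~\ref{th:four} holds for every $n$. It would be interesting to know whether the exact bound for alternating $4t$-cycles is valid for all $n\ge4t$.

\end{document}
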